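# Domain walls in left right supersymmetry without an ansatz: exact tension and stronger constraints on leptogenesis

Claude

*Autonomous unpublished manuscript*

**Abstract**

The domain walls of the left right symmetric supersymmetric model (LRSUSY) have been proposed as the origin of the baryon asymmetry. Using a kink ansatz at temperature $T=M_{B-L}$, Banerjee and Yajnik found that this requires $M_{B-L}>10^{4.5}$ GeV and leaves a narrow band of $M_R$ allowed. We treat the wall analytically and close this band. When the thermal mass of the bidoublets exceeds an explicit threshold, the least tension of an electrically neutral wall is exactly $2|a|M_RM_{B-L}^2$, where $a$ is the triplet coupling, and the bidoublets vanish inside the wall. For soft masses below $0.07\,M_{B-L}$ this removes the CP violating source over the whole range previously scanned. For arbitrary soft masses, the transport equation with the previously adopted washout cannot give the observed asymmetry within its range of validity. Even with no washout and an arbitrary trilinear coupling, a Dirac mass of see-saw size whose phase varies by at most $2\pi$ requires $M_{B-L}>2\times10^9$ GeV. We also show that colder walls do carry a condensate, because of an additional supersymmetric vacuum that halves the tension.

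## I. Introduction

Baryogenesis needs CP violation and a departure from equilibrium [1], and the Standard Model supplies too little of both. Left right symmetric theories offer another route. Their discrete symmetry breaks into left handed (LH) and right handed (RH) domains, and a small bias drives the walls between these domains through the plasma.

Cline, Yajnik, Nayak and Rabikumar [2] showed that such a wall can hold a bidoublet condensate with a varying phase. The phase exerts a classical force on neutrinos [3,4] and leaves a lepton asymmetry behind the wall. Their model was not supersymmetric.

The renormalisable supersymmetric model, LRSUSY, is due to Aulakh, Benakli, Melfo, Rašin and Senjanović [5,6]. It breaks $SU(2)_R$ at a scale $M_R$ and $U(1)_{B-L}$ at a lower scale $M_{B-L}$. Wall leptogenesis in this model was proposed in [7]. The removal of the walls was studied in [8], with the tension estimated as $M_R^3$.

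The quantitative analysis is that of Banerjee and Yajnik [9]. They fixed the heavy triplets by a kink ansatz, integrated the remaining equations numerically at $T=M_{B-L}$, and solved a diffusion equation for the neutrinos. They obtained $M_{B-L}>10^{4.5}$ GeV and an allowed band in the $(M_{B-L},M_R)$ plane. The electron electric dipole moment gave a weaker constraint.

To our knowledge these remain the strongest constraints on the mechanism, and it has continued to be quoted as viable [10]. Later work on baryogenesis at axionic walls [11] and at electroweak symmetric walls [12] concerns other sources of CP violation.

In this paper we use the same scalar potential and transport coefficients as [9], but no ansatz. We first bound how far the triplet F-terms can lower the bidoublet mass. This gives the exact tension of the hot wall and shows that it has no condensate. We then construct a cold wall that has one, which locates the threshold within a factor of five in squared mass. Finally we bound the baryon asymmetry for arbitrary profiles. The band of [9] is excluded. If washout is dropped altogether, and the Dirac mass has see-saw size, the lower bound on $M_{B-L}$ still rises by almost five orders of magnitude.

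## II. The LRSUSY model and its vacua

The Higgs sector contains bidoublets $\Phi_{1,2}$, left triplets $\Omega,\Delta,\bar\Delta$ and right triplets $\Omega_c,\Delta_c,\bar\Delta_c$. Its superpotential is [6,9]

$$
\begin{aligned}
W={}&m_\Delta\,\mathrm{Tr}(\Delta\bar\Delta+\Delta_c\bar\Delta_c)+\tfrac12m_\Omega\,\mathrm{Tr}(\Omega^2+\Omega_c^2)+\mu_{ij}\,\mathrm{Tr}\,\tau_2\Phi_i^T\tau_2\Phi_j\\
&+a\,\mathrm{Tr}(\Delta\Omega\bar\Delta+\Delta_c\Omega_c\bar\Delta_c)+\alpha\epsilon_{ij}\,\mathrm{Tr}(\Omega\Phi_i\tau_2\Phi_j^T\tau_2+\Omega_c\Phi_i^T\tau_2\Phi_j\tau_2),
\end{aligned}\tag{1}
$$

with $\mu$ symmetric, $\epsilon_{12}=-\epsilon_{21}=1$, $m_\Delta,m_\Omega>0$ and $a<0$. We define

$$
M_R=m_\Delta/|a|,\qquad F_0\equiv2m_\Omega M_R=|a|M_{B-L}^2 .\tag{2}
$$

As in [9] we keep the electrically neutral components, and we allow all of them to be complex:

$$
\Omega=\omega\tau_3,\qquad \Delta_{21}=d,\qquad\bar\Delta_{12}=\bar d,\qquad\Phi_i=\mathrm{diag}(k_i,k_i'),
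$$

with the same forms for the right triplets. Write $k=(k_1,k_2)^T$, $k'=(k_1',k_2')^T$ and

$$
X=|a|d\bar d,\quad X_c=|a|d_c\bar d_c,\quad z=\omega+\omega_c,\quad B=k_1k_2'-k_2k_1',\quad\rho=|k|^2+|k'|^2 .
$$

Then

$$
W=m_\Omega(\omega^2+\omega_c^2)+(M_R-\omega)X+(M_R-\omega_c)X_c+2k^T(\mu+\alpha z\epsilon)k' .\tag{3}
$$

The bidoublet F-terms printed in [9] contain $\omega-\omega_c$ where Eq. (1) gives $\omega+\omega_c$. The results of Sections III and IV hold for either sign.

One pair of doublets is kept light by the tuning $\det\mu+\alpha^2M_R^2=0$. A unitary rotation of the $\Phi_i$ makes $\mu$ diagonal and positive. The tuning then makes $\alpha$ imaginary, and rephasing $\Phi_2$ by $\pm i$ gives

$$
\mu=\mathrm{diag}(s_1,-s_2),\qquad s_1\ge s_2>0,\qquad\alpha M_R=\sqrt{s_1s_2}.\tag{4}
$$

The light doublets couple to the triplets with strength

$$
\lambda=\frac{4\alpha^2M_R}{s_1+s_2}.\tag{5}
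$$

Put $f=m_\Omega\omega-X/2$ and $f_c=m_\Omega\omega_c-X_c/2$. The scalar potential is

$$
\begin{aligned}
V={}&2|f+\alpha B|^2+2|f_c+\alpha B|^2+a^2|M_R-\omega|^2(|d|^2+|\bar d|^2)\\
&+a^2|M_R-\omega_c|^2(|d_c|^2+|\bar d_c|^2)+U+V_D+V_T ,
\end{aligned}\tag{6}
$$

where

$$
U=4(|p|^2+|q|^2),\qquad p=(\mu+\alpha z\epsilon)k',\qquad q=(\mu-\alpha z\epsilon)k .
$$

The term $V_D$ is a sum of squares of D-terms, which are linear in $|d|^2-|\bar d|^2$, $|d_c|^2-|\bar d_c|^2$ and $|k|^2-|k'|^2$.

The term $V_T$ contains the soft and thermal masses of the bidoublets. The zero temperature soft part may be any real quadratic form, with any CP phases, that is bounded below by $-M_S^2\rho$. Heating raises the squared masses by $g^2T^2/6$, the shift used in [9]. Thus

$$
V_T\ge m_T^2\,\rho,\qquad m_T^2=\tfrac16g^2T^2-M_S^2 .\tag{7}
$$

For $\Phi_i=0$ each sector has the two supersymmetric vacua $(\omega,X)=(0,0)$ and $(M_R,F_0)$. The LH vacuum has only the right sector broken, and the RH vacuum only the left.

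There is also a vacuum with $\Phi_i\neq0$. At $z=M_R$ the configuration

$$
k=\sqrt{\frac{\rho}{2(s_1+s_2)}}\begin{pmatrix}\sqrt{s_2}\\ \sqrt{s_1}\end{pmatrix},\qquad
k'=\sqrt{\frac{\rho}{2(s_1+s_2)}}\begin{pmatrix}\sqrt{s_2}\\ -\sqrt{s_1}\end{pmatrix}\tag{8}
$$

has $U=0$, $|k|=|k'|$ and $\alpha B=-\lambda\rho/4$. All F-terms and D-terms therefore vanish at

$$
\omega=\omega_c=\tfrac12M_R,\qquad d=\bar d=d_c=\bar d_c=0,\qquad\rho=F_0/\lambda .\tag{9}
$$

This vacuum is not in the list of [9], and Ref. [6] sets the bidoublets to zero at the high scale. It will determine the cold wall.

For numerical values we take $g=0.65$ and the range scanned in [9]:

$$
|a|=1.5,\qquad\alpha\le0.1,\qquad\mu_{11},\mu_{22}\ge0.5\,M_R,\qquad M_R\ge100\,M_{B-L}.\tag{10}
$$

Here $\mu_{11},\mu_{22}$ refer to the original basis. Since $s_1+s_2\ge|\mathrm{Tr}\,\mu|\ge M_R$, this range has $\lambda\le4\alpha^2\le0.04$.

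## III. Energy of spatially varying Higgs vevs

Let a dot denote the derivative in the coordinate $x$ normal to the wall. In the gauge $A_x=0$ the energy per unit area is

$$
\sigma=\int dx\,\Big[2|\dot\omega|^2+2|\dot\omega_c|^2+|\dot d|^2+|\dot{\bar d}|^2+|\dot d_c|^2+|\dot{\bar d}_c|^2+|\dot k|^2+|\dot k'|^2+V\Big].\tag{11}
$$

The fields approach the LH vacuum at $-\infty$ and the RH vacuum at $+\infty$.

The triplet F-terms can destabilise the bidoublets only through the cross term with $B$ in Eq. (6), so we begin by bounding $B$. Substituting the components of $p$ and $q$ verifies the identity

$$
(s_1+s_2)B=q_1k_2'+q_2k_1'-p_1k_2-p_2k_1+2\alpha z(k_2k_2'-k_1k_1').
$$

The Cauchy–Schwarz inequality gives

$$
(s_1+s_2)|B|\le\tfrac12\sqrt{U\rho}+\alpha|z|\rho .\tag{12}
$$

The matrices $\mu\pm\alpha z\epsilon$ have determinant $\alpha^2(z^2-M_R^2)$. Their norm is at most $s_1+\alpha|z|$, which does not exceed $s_1(M_R+|z|)/M_R$ because $\alpha M_R\le s_1$. Their smaller singular value is therefore at least $\alpha^2M_R(|z|-M_R)/s_1$. Hence

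$$
\alpha^2(|z|-M_R)\rho\le\frac{s_1}{2M_R}\sqrt{U\rho}.
$$

Inserting this in Eq. (12), and using $\alpha M_R+s_1\le2(s_1+s_2)$, we find for every complex $z$

$$
\alpha|B|\le\frac{\lambda\rho}{4}+\frac{\sqrt{U\rho}}{M_R}.
$$

Completing the square in $\sqrt U$ now gives, for any $F\ge0$,

$$
U-4F\alpha|B|\ \ge\ -m_c^2(F)\,\rho,\qquad m_c^2(F)\equiv\lambda F+\frac{4F^2}{M_R^2}.\tag{13}
$$

The leading term is of order $\alpha^2F$, although the cross term itself is of order $\alpha F$. If the tuning is only approximate, the same derivation applies with $M_R$ replaced by $\sqrt{s_1s_2}/|\alpha|$ in Eqs. (5) and (13).

We next apply a Bogomolny argument [13] to a truncated superpotential. Let $\tilde\omega$ be the point of $[0,M_R]$ nearest to $\mathrm{Re}\,\omega$, and let $\tilde X$ be the point of $[0,F_0]$ nearest to $\mathrm{Re}\,X$. Define

$$
G_L=m_\Omega\tilde\omega^2+(M_R-\tilde\omega)\tilde X,\qquad\varphi=\min(|f|,F_0/2).
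$$

Almost everywhere,

$$
\dot G_L=(2m_\Omega\tilde\omega-\tilde X)\,\dot{\tilde\omega}+(M_R-\tilde\omega)\,\dot{\tilde X}.
$$

Where $\dot{\tilde\omega}\ne0$, the number $2m_\Omega\tilde\omega=2m_\Omega\mathrm{Re}\,\omega$ lies in $[0,F_0]$. Truncation can only move $\mathrm{Re}\,X$ towards this number, so $|2m_\Omega\tilde\omega-\tilde X|\le2\varphi$ there. We also have $M_R-\tilde\omega\le|M_R-\omega|$ and $|\dot{\tilde X}|\le|a|(|\dot d||\bar d|+|d||\dot{\bar d}|)$. Therefore

$$
2|\dot G_L|\le2|\dot\omega|^2+2\varphi^2+|\dot d|^2+|\dot{\bar d}|^2+a^2|M_R-\omega|^2(|d|^2+|\bar d|^2).\tag{14}
$$

The triangle inequality and $\varphi\le F_0/2$ give

$$
2|f+\alpha B|^2\ge2\varphi^2-2F_0\,\alpha|B| .\tag{15}
$$

The same two inequalities hold in the right sector. Across the wall, $G_L$ and its right counterpart each change by $m_\Omega M_R^2=F_0M_R/2$ in magnitude. Combining Eqs. (7) and (13)–(15), we obtain for every configuration

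$$
\sigma\ \ge\ 2F_0M_R+\int dx\,\Big[|\dot k|^2+|\dot k'|^2+\big(m_T^2-m_c^2(F_0)\big)\rho\Big].\tag{16}
$$

The value $2F_0M_R$ is attained. Take $\Phi_i=0$, take real fields with $d=\bar d$, and solve

$$
\dot\omega=m_\Omega\omega-\tfrac12|a|d^2,\qquad\dot d=|a|(M_R-\omega)\,d .\tag{17}
$$

Appendix A shows that a monotone solution runs from $(0,0)$ to $(M_R,M_{B-L})$. Its energy density is $2\dot W$, so its tension is $F_0M_R$. For the right sector take the mirror image of this solution, centred anywhere. Such pairs of BPS walls in decoupled sectors are familiar from Wess–Zumino models [14]. What Eq. (16) adds is that the bidoublets, which couple the two sectors, cannot lower the energy.

We have thus shown that

$$
\boxed{\ m_T^2>\lambda|a|M_{B-L}^2+16m_\Omega^2\quad\Longrightarrow\quad\sigma_{\min}=2|a|M_RM_{B-L}^2\ }\tag{18}
$$

and that **every wall of least energy then has $\Phi_1=\Phi_2=0$ everywhere.**

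In the range (10), the threshold in Eq. (18) is at most $0.061\,M_{B-L}^2$. For $T=M_{B-L}$ and $M_S\le0.07\,M_{B-L}$, Eq. (7) gives $m_T^2\ge0.065\,M_{B-L}^2$. The condition therefore holds throughout that range. Its margin is small only near $\alpha=0.1$, since $\lambda$ falls as $\alpha^2$.

The restriction on $M_S$ is mild. The vacuum analysis of [6] requires the soft masses not to exceed $m_\Omega$, and $m_\Omega\le0.0075\,M_{B-L}$ in the range (10).

The benchmark of [9] does not meet this requirement. It has $M_R=10^{11}$ GeV, $M_{B-L}=10^{6.5}$ GeV and $\alpha=0.006$, so $m_\Omega=75$ GeV, while its soft masses are of order $10^6$ GeV. We treat such soft masses separately in Section VI.

## IV. Bounds from the Euler–Lagrange equations

A wall in the early universe need not minimise Eq. (11). Its triplet profiles may be altered by a bias or by thermal effects, or they may be prescribed by an ansatz. We therefore take them to be arbitrary, subject only to

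$$
|d|=|\bar d|,\qquad|d_c|=|\bar d_c|,\qquad|f+f_c|\le F .\tag{19}
$$

Real profiles that stay between their vacuum values satisfy the last condition with $F=F_0$. If in addition $\omega+\omega_c=M_R$, as in [9], then $F=F_0/2$ suffices.

The bidoublets obey $\ddot k_i=\partial V/\partial k_i^*$ and $\ddot k_i'=\partial V/\partial k_i'^*$, with $\rho\to0$ on both sides of the wall. Under Eq. (19), $V_D$ is purely quartic in the bidoublets. Contracting the equations with the conjugate fields gives

$$
\tfrac12\ddot\rho=|\dot k|^2+|\dot k'|^2+U+V_T+4\,\mathrm{Re}\big[(f+f_c)^*\alpha B\big]+8\alpha^2|B|^2+2V_D .
$$

If $\rho$ is not identically zero, it has a positive maximum $\rho_{\max}$. At that point $\ddot\rho\le0$, so

$$
0\ \ge\ U+m_T^2\rho_{\max}-4F\alpha|B|+8\alpha^2|B|^2 .\tag{20}
$$

By Eq. (13), the right side is at least $(m_T^2-m_c^2(F))\rho_{\max}$. Minimising over $|B|$ shows that it is also at least $m_T^2\rho_{\max}-F^2/2$. Hence

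$$
\rho\equiv0\quad\text{if }m_T^2>m_c^2(F),\tag{21}
$$

$$
\rho_{\max}\le\frac{F^2}{2m_T^2}\quad\text{if }m_T^2>0 .\tag{22}
$$

These statements apply to all solutions of the nonlinear equations, stable or not. They do not depend on the normalisation of the kinetic term. A friction term common to all bidoublet components leaves them unchanged, because $\dot\rho=0$ at the maximum.

With $F=F_0$, the condition in Eq. (21) is that of Eq. (18). Equation (22) holds for any $\alpha$ and $\mu_{ij}$. For $T=M_{B-L}$, $|a|=1.5$ and $M_S\le0.07\,M_{B-L}$ it gives

$$
\rho_{\max}<18\,T^2 .\tag{23}
$$

## V. The cold wall

We now show that the threshold in Eq. (18) has the correct size. Take $V_T=m_T^2\rho$ and define $r=2m_T^2/(\lambda F_0)$, with $0\le r<1$.

Consider the line $z=M_R$, with all $d$ fields zero and the bidoublets as in Eq. (8). In terms of $y=\omega-\omega_c$, the gradient energy at fixed $\rho$ is $\dot y^2$, and

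$$
V=m_\Omega^2y^2+\big(m_\Omega M_R-\tfrac12\lambda\rho\big)^2+m_T^2\rho .
$$

The minimum over $\rho$ lies at $\rho_1=(1-r)F_0/\lambda$, independently of $y$. There

$$
V=m_\Omega^2(y^2+bM_R^2),\qquad b=r(2-r).
$$

The profile $y=\sqrt b\,M_R\sinh(m_\Omega x)$ satisfies $\dot y=\sqrt V$. It carries $y$ from $-M_R$ to $M_R$ at the cost $2\int\sqrt V\,dy$. The case $r=0$ is understood as a limit.

Join each end of this core to its vacuum by a straight segment in field space. The segment has length at most

$$
\ell=\sqrt{2M_{B-L}^2+F_0/\lambda}.
$$

On the LH segment, $f=0$, $0\le f_c\le m_\Omega M_R$ and $-m_\Omega M_R/2\le\alpha B\le0$. Moreover $m_T^2\rho\le2r(1-r)m_\Omega^2M_R^2$, and the remaining terms of $V$ vanish. Thus $V\le3m_\Omega^2M_R^2$, and the segment can be crossed at a cost of at most $2\sqrt3\,m_\Omega M_R\ell$. The RH segment is its mirror image. Adding the three pieces,

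$$
\sigma_{\min}\le F_0M_R\left[\sqrt{1+b}+b\,\mathrm{arsinh}\frac1{\sqrt b}+2\sqrt3\,\frac{\ell}{M_R}\right].\tag{24}
$$

For $r\le0.4$ and $\ell\le0.01\,M_R$ the bracket is below $1.99$. The benchmark superpotential of [9] has $\ell=0.004\,M_R$. By Eq. (16), any configuration with $\Phi_i=0$ costs at least $2F_0M_R$, so a condensate lowers the energy. For $0<r\le0.4$, Appendix A shows that a solution of the full field equations with a condensate exists.

The squared mass at which condensation begins therefore lies between $\lambda F_0/5$ and $m_c^2(F_0)\simeq\lambda F_0$.

At $r=0$ the core passes through the vacuum (9). Appendix B proves the lower bound that matches Eq. (24). With $\sigma_{\min}$ now denoting the infimum, the result is

$$
\frac{\sigma_{\min}}{|a|M_RM_{B-L}^2}\longrightarrow1\qquad\text{as }\frac{M_{B-L}}{M_R}\to0\quad(V_T=0),\tag{25}
$$

at fixed $a$, $\alpha$ and $\mu_{ij}/M_R$. In this limit the cold wall has half the tension of the hot one.

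## VI. Leptogenesis constraints

Let the wall move towards $+x$ with speed $v_w<1/\sqrt3$. The chemical potential $\mu_\nu$ of the LH neutrinos obeys [2,4]

$$
-D\ddot\mu_\nu-v_w\dot\mu_\nu+\Gamma\,\Theta(x)\,\mu_\nu=-v_wD\kappa\,\ddot J,\qquad J=|m_D|^2\dot\theta .\tag{26}
$$

Here $m_D=|m_D|e^{i\theta}$ is the neutrino mass generated by the bidoublets. The version printed in [9] has the opposite sign of the drift term and a source of a different mass dimension. We follow the references from which it is quoted.

With $M_N$ the Majorana mass and $\zeta=M_N/T$, the rates and thermal averages of [9] give

$$
\Gamma=\alpha_w^2\zeta^2T,\quad D=\frac{\langle v^2\rangle}{\Gamma},\quad\langle v^2\rangle=\frac{3\zeta+2}{(\zeta+1)(\zeta+2)},\quad
\kappa=\frac{E_2(\zeta)}{4T^2\zeta^2K_2(\zeta)\langle v^2\rangle},
$$

where $\alpha_w=g^2/4\pi$ and $E_2(\zeta)=e^{-\zeta}-\zeta E_1(\zeta)$ is an exponential integral. We use the standard bound $E_2(\zeta)\le e^{-\zeta}/(1+\zeta)$, together with

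$$
\zeta^2K_2(\zeta)=\int_0^\infty t^2e^{-\sqrt{t^2+\zeta^2}}dt\ge2e^{-\zeta}.
$$

These give $\kappa\le1/(8T^2)$.

The baryon to entropy ratio is [9]

$$
\eta_B=1.92\times10^{-3}\,w\,\frac{\mu_\nu(-\infty)}{T},\tag{27}
$$

where $w\le1$ is the fraction that survives washout. Reference [9] uses $w=8.7\times10^{-9}$. The observed ratio is $8.7\times10^{-11}$.

Equation (26) was solved by a Green function in [2]. We need the solution in a form free of derivatives of $J$. Let $\beta>0$ solve $D\beta^2+v_w\beta=\Gamma$, let $A=\beta D/(v_w+\beta D)$, and put

$$
\psi=1-Ae^{v_wx/D}\quad(x<0),\qquad\psi=(1-A)e^{-\beta x}\quad(x>0).
$$

This function is continuously differentiable and satisfies $D\ddot\psi=v_w\dot\psi+\Gamma\Theta\psi$. Multiplying Eq. (26) by $\psi$ and integrating by parts gives, for the bounded solution,

$$
\mu_\nu(-\infty)=-D\kappa\int\ddot\psi\,J\,dx=v_w\kappa A\left[\frac{v_w}{D}\int_{-\infty}^0e^{v_wx/D}J\,dx-\beta\int_0^\infty e^{-\beta x}J\,dx\right].\tag{28}
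$$

The bracket is the difference of two weighted averages of $J$, and $0<A<1$. Three constraints follow.

**The scanned range.** Suppose that $T=M_{B-L}$, that $M_S\le0.07\,M_{B-L}$, and that Eq. (10) holds. Then $J\equiv0$ for every wall of least energy, and for every wall obeying Eq. (19) with $F\le F_0$. Consequently

$$
\eta_B=0\tag{29}
$$

for all $M_{B-L}$ and $M_R$ in the range, all soft phases and all wall speeds.

**Arbitrary soft masses.** Equation (28) gives $|\mu_\nu(-\infty)|\le2v_w\kappa\max|J|$, and hence

$$
|\eta_B|\le2.8\times10^{-4}\,w\,\frac{\max|J|}{T^3}.\tag{30}
$$

This bound makes no use of the scalar potential. The classical force treatment needs a phase that varies slowly over a thermal wavelength, $|\dot\theta|\lesssim T$. Treating the thermal averages as constants needs $|m_D|\lesssim T$. For $|J|\le T^3$ and the washout of [9], we obtain $|\eta_B|<2.5\times10^{-12}$.

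This is a factor of 35 below observation. It also lies below the window $10^{-11}$–$10^{-8}$ that defines the band in [9]. Indeed, with that washout the observed value would need $\mu_\nu>5T$, where the linear equation (26) does not apply. The band is therefore excluded for the large soft masses of [9] as well.

**No washout and arbitrary $\alpha$.** Keep $T=M_{B-L}$ and $M_N\le M_{B-L}$, as in [9]. Then $\langle v^2\rangle\ge5/6$, so both $v_w/D$ and $\beta\le\sqrt{\Gamma/D}$ are below $1.1\,\alpha_w^2T$. Equation (28) gives

$$
\frac{|\mu_\nu(-\infty)|}{T}\le9\times10^{-5}\,\frac1{T^2}\int|J|\,dx .
$$

Let $h$ be the effective Yukawa coupling in the wall, so that $|m_D|^2\le h^2\rho$. Let $\Delta\theta=\int|\dot\theta|\,dx$ be the total variation of the phase. Then $\int|J|\,dx\le h^2\rho_{\max}\Delta\theta$, and Eq. (23) gives

$$
|\eta_B|\le2\times10^{-5}\,w\,h^2\,\frac{\Delta\theta}{2\pi}.\tag{31}
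$$

For $M_S>0.07\,M_{B-L}$, Eq. (23) must be assumed rather than derived. A larger condensate would in any case lie outside the high temperature expansion behind Eq. (7).

Take $\Delta\theta\le2\pi$. With the washout of [9], Eq. (31) requires $h^2\gtrsim500$, which is not perturbative. With $w=1$ it requires $h^2>4.3\times10^{-6}$.

Suppose finally that the Dirac mass in the wall has see-saw size,

$$
h^2\le\frac{m_\nu M_N}{(174\ \mathrm{GeV})^2},\qquad m_\nu=0.05\ \mathrm{eV}.
$$

This is an additional assumption. It excludes large cancellations in the see-saw formula and a dominant contribution from the heavy doublets. Under it, $M_N>2.6\times10^9$ GeV, and so

$$
\boxed{\ M_{B-L}>2\times10^{9}\ \mathrm{GeV}\ }\tag{32}
$$

for every $\alpha$, $\mu_{ij}$ and $M_R$, even if none of the asymmetry is washed out.

## VII. Discussion and conclusion

At $T=M_{B-L}$, the bound $M_{B-L}>10^{4.5}$ GeV of [9] becomes an exclusion of the whole allowed band. For soft masses within the hierarchy that the model requires, the wall has no condensate anywhere in the scanned range. For larger soft masses, the asymmetry is too small after the washout of [9]. Equation (32) shows that neither removing the washout nor raising $\alpha$ restores a low scale.

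The tension is also much smaller than previously estimated. For $M_{B-L}\ll M_R$ and $m_T^2\ge0$ it lies between about $|a|M_RM_{B-L}^2$ and twice that value. For the benchmark superpotential this is $(1.5\text{–}3)\times10^{24}\ \mathrm{GeV}^3$, compared with $M_R^3=10^{33}\ \mathrm{GeV}^3$. The bias needed to remove the walls during radiation domination scales as $\sigma^2$ [8]. It is therefore reduced by a factor of order $(M_{B-L}/M_R)^4$.

Our results concern the neutral fields, the potential (6) and the transport equation (26). Thermal terms for the triplets, omitted here as in [9], could change the tension near $T=M_{B-L}$. They do not affect Section IV as long as Eq. (19) holds. The quadratic thermal mass is unreliable for $\rho\gg T^2$, so Section V is exact for the potential (6) but is not a full finite temperature calculation.

We have not excluded leptogenesis by colder walls. By Eq. (21), with $F\le F_0$, such walls must satisfy

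$$
\tfrac16g^2T^2\le\lambda|a|M_{B-L}^2+16m_\Omega^2+M_S^2 .\tag{33}
$$

When the first term dominates, this means $T\lesssim9\,\alpha M_{B-L}$ in the range (10). The relevant background is then the wall through the vacuum (9), with a core of thickness of order $1/m_\Omega$ and a condensate of order $M_{B-L}/\alpha$. Whether soft phases on that background can produce the observed asymmetry remains open.

## Appendix A: Existence of the wall solutions

**The hot wall.** Consider Eq. (17) in the region $0<\omega<M_R$, $d>0$, $|a|d^2/2<m_\Omega\omega$. Both fields increase with $x$ there.

At $(M_R,M_{B-L})$ the linearised flow has the matrix

$$
\begin{pmatrix}m_\Omega&-|a|M_{B-L}\\-|a|M_{B-L}&0\end{pmatrix}.
$$

It has one negative eigenvalue, whose eigenvector has components of equal sign. One branch of the stable manifold therefore approaches this point from inside the region.

Follow that branch backwards. It cannot cross the invariant line $d=0$. It cannot cross the other two boundaries either, because the forward flow points outwards on them. Being monotone and bounded, it tends to a fixed point, which must be the origin.

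**The cold wall.** We use Theorem 3 of [15] in the following form. Let $V\ge0$ be continuous on $\mathbb R^n$, with finitely many zeros, and bounded away from zero at infinity. Define a distance by minimising $2\int\sqrt V\,ds$ over paths. If the triangle inequality between two zeros is strict through every third zero, then a profile of least energy connects those two zeros.

Restrict to real fields, with $V_T=m_T^2\rho$, $0<r\le0.4$ and $\ell\le0.01\,M_R$. The zeros of $V$ have $\rho=0$, with each sector at $(\omega,d,\bar d)=(0,0,0)$ or $(M_R,\pm M_{B-L},\pm M_{B-L})$, the two signs being equal.

A bound on $V$ bounds $\rho$, $f$, $d^2-\bar d^2$ and $(M_R-\omega)^2(d^2+\bar d^2)$. If $d$ were unbounded, then $X$ and $\omega$ would be unbounded too, contradicting the last of these bounds. So $d$ is bounded, and hence so is $\omega$. The same holds in the right sector. Thus $V\to\infty$ at infinity.

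Every path costs at least $2\int|dW|$. A path from LH to RH through the unbroken vacuum, or through a doubly broken one, therefore costs at least $2F_0M_R$. This exceeds the bound (24).

The remaining zeros are sign copies of the two endpoints. By symmetry, such a copy is as far from the opposite endpoint as the original is, so the triangle inequality is strict there too.

A minimiser therefore exists. Since $V$ is invariant under complex conjugation, it also solves the equations for complex fields. Its energy is below $2F_0M_R$, so its bidoublets do not vanish identically.

## Appendix B: Lower bound on the cold tension

Put $\omega=M_Ru$, $\omega_c=M_Ru_c$, $\xi=m_\Omega x$ and $\delta=m_\Omega/M_R$. Write $(X,X_c,-2\alpha B)=m_\Omega M_R(\chi_1,\chi_2,\chi_3)$.

Drop $V_D$, $V_T\ge0$ and all gradient terms except those of $\omega,\omega_c$. Using $|d|^2+|\bar d|^2\ge2|d\bar d|$ and $\rho\ge2|B|$, we obtain

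$$
\frac{\sigma}{m_\Omega M_R^2}\ge\int d\xi\,\big[2|\partial_\xi u|^2+2|\partial_\xi u_c|^2+\mathcal V_\delta(u,u_c)\big],
$$

$$
\mathcal V_\delta=\min_{\chi}\Big\{\tfrac12|2u-\chi_1-\chi_3|^2+\tfrac12|2u_c-\chi_2-\chi_3|^2+\delta^{-1}\sum_ic_i|\chi_i|\Big\}.
$$

Here $c_1=2|a||1-u|^2$, $c_2=2|a||1-u_c|^2$ and $c_3=4s_{\min}^2/(\alpha M_R^2)$, where $s_{\min}$ is the smaller singular value of $\mu+\alpha z\epsilon$. These coefficients vanish only on the complex lines $u=1$, $u_c=1$ and $u+u_c=\pm1$, respectively.

If $\delta\to0$ with $\mathcal V_\delta$ bounded, then each $\chi_i$ whose coefficient has a nonzero limit tends to zero. Along any convergent sequence of points we therefore have $\liminf\mathcal V_\delta\ge\mathcal V_0$, where

$$
\mathcal V_0=\begin{cases}2|u|^2+2|u_c|^2&\text{off the lines},\\2|u_c|^2&\text{on }u=1,\\2|u|^2&\text{on }u_c=1,\\|u-u_c|^2&\text{on }u+u_c=\pm1,\end{cases}
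$$

except that $\mathcal V_0=0$ where two lines meet.

Also $\mathcal V_\delta\to\infty$ at infinity, uniformly for $\delta\le1$. To see this, note that far from the origin at least two of the $c_i$ are bounded below. A bound on $\mathcal V_\delta$ then bounds the corresponding $\chi_i$. If the third coefficient is also bounded below, $u$ and $u_c$ are bounded. Otherwise one of $u$, $u_c$, $u+u_c$ is bounded, and eliminating the third $\chi_i$ bounds $u_c$, $u$ or $u-u_c$, respectively. Paths of bounded energy consequently stay in a fixed bounded set.

Now define

$$
G=\big|(\mathrm{Re}\,u)^2-\tfrac14\big|-\big|(\mathrm{Re}\,u_c)^2-\tfrac14\big| .
$$

It equals $-\frac12$ in the LH vacuum and $+\frac12$ in the RH vacuum. Along any path with square integrable derivative,

$$
2|\partial_\xi G|\le2|\partial_\xi u|^2+2|\partial_\xi u_c|^2+\mathcal V_0\qquad\text{almost everywhere}.\tag{B1}
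$$

Off the lines this follows from $|\partial_\xi G|\le2|u||\partial_\xi u|+2|u_c||\partial_\xi u_c|$.

Where the path lies on a line, its velocity is tangent to that line almost everywhere. This settles the lines $u=1$ and $u_c=1$, and also the intersections.

On $u+u_c=\pm1$, put $t=\pm\mathrm{Re}(u-u_c)$. Then $G=t|t|/2$ for $|t|\le2$ and $G=t$ otherwise. Hence $|\partial_\xi G|\le|u-u_c|\,|\partial_\xi(u-u_c)|$. The gradient energy on the line is $|\partial_\xi(u-u_c)|^2$, so Eq. (B1) holds there too.

The zeros of $\mathcal V_0$ are $(0,0)$, $\pm(\frac12,\frac12)$, $(1,1)$, $(1,0)$, $(0,1)$, $(1,-2)$ and $(-2,1)$. At these points $G$ takes only the values $0,\pm\frac12,\pm3$.

Fix a small $\gamma>0$ and take a sequence of walls with $\delta\to0$ and bounded rescaled energy. Each wall contains one interval on which $G$ crosses $[-\frac12+\gamma,-\gamma]$ without leaving it, and a disjoint interval on which it crosses $[\gamma,\frac12-\gamma]$ in the same way.

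On these intervals $\mathcal V_\delta$ has a positive lower bound for small $\delta$, by compactness. Their lengths are therefore bounded. After translation, a subsequence of the paths converges uniformly, with weakly convergent derivatives.

Lower semicontinuity of the gradient energy, Fatou's lemma and Eq. (B1) show that each interval contributes at least $1-4\gamma$ in the limit. Letting $\gamma\to0$ gives

$$
\liminf_{\delta\to0}\frac{\sigma_{\min}}{m_\Omega M_R^2}\ge2 .
$$

Together with Eq. (24) at $r=0$, this proves Eq. (25).
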